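\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\zscl}{\text{\normalfont Z*-cl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\PPC}{\mathsf{PPC}}
\newcommand{\SUt}{{\normalfont SU}\(^2\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\title{Covering Layers of Uniform Grids:\\A Short Proof by Generating Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Venkitesh (Electron.\ J.\ Combin., 2022) extended the covering theorem of Alon and F\"uredi by determining the finite-degree Z*-closure of every union of layers in a strictly unimodal uniform grid. We give a short, self-contained proof of his theorem. We record the values of a polynomial on the grid as the coefficients of a generating polynomial, so that layers become homogeneous components. One inclusion then holds because the multiplicity of a zero is at most the degree, and the other is witnessed by an explicit product of linear factors. The only outside ingredient is the binomial theorem. A few more lines give the closures in all uniform grids, which Venkitesh later obtained using affine Hilbert functions and symmetric Jordan bases.
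\end{abstract}

\paragraph{Notations.} We write \(\N\) for the nonnegative integers, \([a,b]\) for the set of integers \(t\) with \(a\le t\le b\), and \([n]\) for \([1,n]\). Polynomials have real coefficients, and \(\deg 0=-\infty\). For tuples of length \(n\) we put \(|x|=\sum_r x_r\), \(Z^x=\prod_r Z_r^{x_r}\), \((1+Z)^x=\prod_r(1+Z_r)^{x_r}\) and \(\binom{m}{x}=\prod_r\binom{m_r}{x_r}\).

\section{Introduction and overview}

Fix positive integers \(m_1,\ldots,m_n\), and let \(m=(m_1,\ldots,m_n)\) and \(N=|m|\). The \textsf{uniform grid} with these sides is \(G=[0,m_1]\times\cdots\times[0,m_n]\). The \textsf{weight} of a point \(x\) is \(|x|\), and the points of \(G\) of weight \(j\) form \textsf{layer} \(j\). The reflection \(x\mapsto m-x\) exchanges layers \(j\) and \(N-j\). The grid is \textsf{strictly unimodal} (an \SUt\ grid) if the sizes of layers \(0,1,\ldots,\lfloor N/2\rfloor\) strictly increase. The Boolean cube is an example.

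Alon and F\"uredi~\cite{AF} showed that a polynomial vanishing at all points of \(G\) but one has degree at least \(N\). We are concerned with a more general question: on which sets of layers can a polynomial of given degree vanish?

\subsection{Finite-degree Z*-closures}

For \(P\in\R[X_1,\ldots,X_n]\), let
\[
V(P)=\{j\in[0,N]: P\text{ vanishes at every point of layer }j\}.
\]
The \textsf{degree-\(d\) Z*-closure} of \(E\subseteq[0,N]\), introduced in~\cite{Ven22}, indexes the layers that lie inside the degree-\(d\) Zariski closure~\cite{NW} of the layers in \(E\). That is,
\begin{equation}\label{eq:closure}
\zscl_{G,d}(E)=\bigcap\,\{V(P):\deg P\le d,\ E\subseteq V(P)\}.
\end{equation}
For \(E=\{t_1<\cdots<t_s\}\), put
\[
L_{N,d}(E)=\begin{cases}E&\text{if }s\le d,\\ [0,t_{s-d}]\cup E\cup[t_{d+1},N]&\text{if }s>d,\end{cases}
\qquad\text{and}\qquad \ol L_{N,d}(E)=\bigcup_{k\ge0}L_{N,d}^k(E),
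\]
where \(L_{N,d}^k\) is the \(k\)-th iterate. The main theorem of~\cite{Ven22} is the following.

\begin{theorem}[Venkitesh]\label{thm:main}
If \(G\) is an \SUt\ grid, then \(\zscl_{G,d}(E)=\ol L_{N,d}(E)\) for all \(d\in[0,N]\) and \(E\subseteq[0,N]\).
\end{theorem}

We prove it by passing from \(P\) to its \textsf{generating polynomial}
\[
\wh P(Z)=\sum_{x\in G}\binom{m}{x}P(x)\,Z^x.
\]
The layers of \(P\) are the homogeneous components of \(\wh P\), and a low degree for \(P\) forces \(\wh P\) to have a zero of high order at \((-1,\ldots,-1)\). Comparing that order with \(\deg\wh P\) gives the lower bound. For the upper bound we need a polynomial of degree at most \(i\) whose vanishing layers are exactly
\[
T_{N,i}=[0,i-1]\cup[N-i+1,N].
\]
Such a polynomial need not split into linear factors. Its generating polynomial, however, can be chosen to split, and the homogeneous components can then be read off from the factors.

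\subsection{Related work}

We know of two earlier proofs of Theorem~\ref{thm:main}, both by Venkitesh.
\begin{itemize}
\item The proof in~\cite{Ven22} derives a \emph{Closure Builder Lemma} from the Alon--F\"uredi theorem. It then finds the closure of \(T_{N,i}\) indirectly. A dimension count and the Combinatorial Nullstellensatz~\cite{Alon} show that this closure is not everything, and repeated use of the first lemma determines which layers it contains.
\item The proof in~\cite{Ven21} covers all uniform grids. It computes the affine Hilbert function of every union of layers, using a symmetric Jordan basis for the up operator and rank theorems for evaluation matrices. For the cube, these Hilbert functions are due to Bernasconi and Egidi~\cite{BE}.
\end{itemize}
For the cube, see also~\cite{GKNV} on covers with multiplicities and~\cite{SV} on positive characteristic.

We keep two features of~\cite{Ven22}: the division into two lemmas, and the use of a factor \(|X|-t\) to kill layer \(t\). Our Lemma~\ref{lem:lower} is equivalent to the Closure Builder Lemma, and Lemma~\ref{lem:upper} is a constructive form of the lemma on \(T_{N,i}\). The simplification lies in their proofs. The two lemmas are now independent of each other, and both follow in a few lines from the single identity~\eqref{eq:identity}. We need neither the Alon--F\"uredi theorem nor the Nullstellensatz, and we compute no dimension or rank.

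The ingredients have classical precedents. In one variable, the link between the degree of \(P\) and the order of a zero of \(\wh P\) appears in work on symmetric Boolean functions; see von zur Gathen and Roche~\cite{GR}, and Sun and Wang~\cite{SW} for a recent account. Bounding the order of a zero by removing terms one at a time is the idea behind Haj\'os's lemma on sparse polynomials. Products of differences are standard on the cube, for instance in design theory~\cite{GJ}, and~\cite{Ven22} uses them for hyperplane covers. The generating polynomial is what allows us to use them on other grids.

\paragraph{Organization of the paper.} Section~\ref{sec:prelims} contains three elementary facts, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:applications}, which the proof does not need, gives explicit formulas, the covering theorems of~\cite{Ven22}, and the extension to all uniform grids.

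\section{Preliminaries}\label{sec:prelims}

Call \(F\subseteq[0,N]\) \textsf{\(d\)-closed} if every \(j\in[0,N]\setminus F\) has at most \(d\) elements of \(F\) above it and at most \(d\) below it. If \(F\ne[0,N]\), let \(a\) and \(b\) be the least and the greatest weights outside \(F\), and put \(\mu(F)=\min\{a,N-b\}\). Then \(2\mu(F)\le N\), and \(\mu(F)\) is the largest \(i\) with \(T_{N,i}\subseteq F\).

\begin{observation}\label{obs:closed}
The set \(\ol L_{N,d}(E)\) is the smallest \(d\)-closed set containing \(E\). A set \(F\ne[0,N]\) is \(d\)-closed if and only if \(|F|-\mu(F)\le d\).
\end{observation}
\begin{proof}
The operator \(L_{N,d}\) adds to a set exactly those weights that have more than \(d\) of its elements on one side. So it preserves inclusion and its fixed points are the \(d\)-closed sets, which gives the first claim. For the second, it suffices to count the elements of \(F\) above \(a\) and below \(b\). These numbers are \(|F|-a\) and \(|F|-(N-b)\).
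\end{proof}

Strict unimodality enters only through the easy half of Dhand's criterion~\cite{Dhand}.

\begin{observation}\label{obs:sides}
In an \SUt\ grid, \(m_r\le N-\lfloor N/2\rfloor\) for all \(r\in[n]\).
\end{observation}
\begin{proof}
Let \(h=\lfloor N/2\rfloor\). If \(m_r>N-h\), then every \(x\) in layer \(h\) has \(x_r\ge h-(N-m_r)\ge1\). Lowering \(x_r\) by one then injects layer \(h\) into layer \(h-1\), contrary to strict unimodality.
\end{proof}

Finally, we translate layers and degrees into statements about \(\wh P\). For \(\gamma\in G\), let
\[
B_\gamma=Z^\gamma(1+Z)^{m-\gamma}.
\]

\begin{proposition}\label{prop:dictionary}
Let \(G\) be a uniform grid.
\begin{enumerate}[(a)]
\item \(j\in V(P)\) if and only if the homogeneous component of \(\wh P\) of degree \(j\) is zero.
\item For every \(e\in\N\), we have \(\{\wh P:\deg P\le e\}=\spn\{B_\gamma:\gamma\in G,\ |\gamma|\le e\}\).
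\end{enumerate}
\end{proposition}
\begin{proof}
Item (a) holds because \(\binom mx\ne0\) for \(x\in G\). For (b), note that the falling factorials \((X)_\gamma=\prod_rX_r(X_r-1)\cdots(X_r-\gamma_r+1)\) with \(\gamma\in\N^n\) and \(|\gamma|\le e\) span the polynomials of degree at most \(e\). Applying \(Z^\gamma\prod_r(\partial/\partial Z_r)^{\gamma_r}\) to both sides of \(\sum_{x\in G}\binom mxZ^x=(1+Z)^m\) gives
\begin{equation}\label{eq:identity}
\wh{(X)_\gamma}=(m)_\gamma\,B_\gamma\quad\text{for }\gamma\in G,
\end{equation}
and \(\wh{(X)_\gamma}=0\) for \(\gamma\notin G\). Since \((m)_\gamma\ne0\) for \(\gamma\in G\), the claim follows.
\end{proof}

\section{Finite-degree Z*-closures}\label{sec:proof}

\subsection{Two main lemmas}

Both lemmas hold in every uniform grid.

\begin{lemma}\label{lem:lower}
If \(\deg P\le d\), then \(V(P)\) is \(d\)-closed.
\end{lemma}
\begin{proof}
Let \(j\in[0,N]\setminus V(P)\), and suppose that \(u\) elements of \(V(P)\) lie above \(j\). The polynomial
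\[
Q=P\cdot\prod_{t\in[j+1,N]\setminus V(P)}(|X|-t)
\]
vanishes on all layers above \(j\) but not on layer \(j\). So \(\wh Q\) is nonzero of degree \(j\), by Proposition~\ref{prop:dictionary}(a). Also \(\deg Q\le d+N-j-u\). By Proposition~\ref{prop:dictionary}(b), \(\wh Q\) is therefore a combination of polynomials \(B_\gamma\) that vanish at \((-1,\ldots,-1)\) to order \(N-|\gamma|\ge j+u-d\). The order of a zero of a nonzero polynomial is at most its degree, so \(u\le d\). Applying this to \(P(m-X)\) bounds the number of elements below \(j\).
\end{proof}

\begin{lemma}\label{lem:upper}
Let \(i\in[0,\lfloor N/2\rfloor]\), and suppose that \(m_r\le N-i\) for all \(r\in[n]\). Then there is a polynomial \(P_i\) with \(\deg P_i\le i\) and \(V(P_i)=T_{N,i}\).
\end{lemma}
\begin{proof}
Let \(W_1,\ldots,W_N\) be the list consisting of \(m_1\) copies of \(Z_1\), then \(m_2\) copies of \(Z_2\), and so on. Put
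\[
\Phi=\prod_{t=1}^{i}(W_t-W_{N-i+t})\cdot\prod_{t=i+1}^{N-i}(1+W_t).
\]
No variable fills more than \(N-i\) places, so \(W_t\ne W_{N-i+t}\), and the first product is a nonzero form of degree \(i\). The second has nonzero homogeneous components exactly in degrees \(0,\ldots,N-2i\). Hence \(\Phi\) has nonzero components exactly in degrees \(i,\ldots,N-i\).

Now write each difference as \(W-W'=W(1+W')-W'(1+W)\) and multiply out. In each resulting term, \(i\) of the \(N\) places contribute \(W_t\) and the others contribute \(1+W_t\). So each term is \(\pm B_\gamma\) with \(|\gamma|=i\). By Proposition~\ref{prop:dictionary}, \(\Phi=\wh{P_i}\) for some \(P_i\) of degree at most \(i\), and \(V(P_i)=T_{N,i}\).
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(F=\ol L_{N,d}(E)\), the smallest \(d\)-closed set containing \(E\). By Lemma~\ref{lem:lower}, every set \(V(P)\) in~\eqref{eq:closure} contains \(F\). It remains to show that one of them equals \(F\). If \(F=[0,N]\), take \(P=0\). Otherwise let \(i=\mu(F)\). Lemma~\ref{lem:upper} applies by Observation~\ref{obs:sides}, and we take
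\begin{equation}\label{eq:witness}
P=P_i\cdot\prod_{t\in F\setminus T_{N,i}}(|X|-t).
\end{equation}
Then \(V(P)=F\), and \(\deg P\le i+(|F|-2i)\le d\) by Observation~\ref{obs:closed}.
\end{proof}

The proof works unchanged over any field of characteristic zero or of characteristic greater than \(N\).

\section{Other applications}\label{sec:applications}

\subsection{Explicit polynomials and the covering problems}

The proof of Lemma~\ref{lem:upper}, together with~\eqref{eq:identity}, gives a formula for \(P_i\):
\[
\text{if}\quad\prod_{t=1}^i(W_t-W_{N-i+t})=\sum_\gamma c_\gamma Z^\gamma,\qquad\text{then}\quad P_i=\sum_\gamma c_\gamma\frac{(X)_\gamma}{(m)_\gamma}.
\]
On the cube this is \(\prod_{t=1}^i(X_t-X_{n-i+t})\). On \([0,2]^2\), the product \((Z_1-Z_2)^2\) gives
\[
2P_2=X_1^2-X_1X_2+X_2^2-X_1-X_2.
\]
On \([0,2]^3\), the product \((Z_1-Z_2)(Z_1-Z_3)(Z_2-Z_3)\) gives
\[
4P_3=X_1X_2(X_1-X_2)+X_2X_3(X_2-X_3)-X_1X_3(X_1-X_3).
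\]
The last two polynomials occur as separate examples in the introduction of~\cite{Ven22}.

For \(E\subsetneq[0,N]\), let \(\PC_G(E)\) be the least degree of a \textsf{nontrivial cover}, that is, a polynomial \(P\) with \(E\subseteq V(P)\ne[0,N]\). Let \(\PPC_G(E)\) be the least degree of a \textsf{proper cover}, one with \(V(P)=E\).

\begin{corollary}[\cite{Ven22}]
If \(G\) is an \SUt\ grid and \(E\subsetneq[0,N]\), then
\begin{enumerate}[(a)]
\item \(\PC_G(E)=\min\{i+|E\setminus T_{N,i}|:i\in[0,\lfloor N/2\rfloor],\ E\cup T_{N,i}\ne[0,N]\}\);
\item \(\PPC_G(E)=|E|-\mu(E)\).
\end{enumerate}
On the Boolean cube, both minima are attained by products of affine forms, that is, by families of hyperplanes.
\end{corollary}
\begin{proof}
For the upper bounds, use the polynomial~\eqref{eq:witness} with \(F=E\cup T_{N,i}\), taking \(i=\mu(E)\) in (b). On the cube it is a product of affine forms. Conversely, let \(P\) be a nontrivial cover, and put \(F=V(P)\) and \(i=\mu(F)\). Lemma~\ref{lem:lower} and Observation~\ref{obs:closed} give \(\deg P\ge|F|-i\), which is the lower bound in (b) when \(F=E\). For (a), we have \(E\cup T_{N,i}\subseteq F\ne[0,N]\), and so \(|F|-i\ge i+|E\setminus T_{N,i}|\).
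\end{proof}

\subsection{Arbitrary uniform grids}

Without strict unimodality there is just one more constraint, which comes from lines parallel to the longest side. The closures in this generality were first determined in~\cite{Ven21}, in a different form.

\begin{theorem}
Let \(G\) be any uniform grid, and let \(\kappa=N-\max_rm_r\). For all \(d\in[0,N]\) and \(E\subseteq[0,N]\),
\[
\zscl_{G,d}(E)=\begin{cases}\ol L_{N,d}(E)&\text{if }|\ol L_{N,d}(E)|\le d+\kappa,\\ [0,N]&\text{otherwise.}\end{cases}
\]
\end{theorem}
\begin{proof}
Let \(F=\ol L_{N,d}(E)\). By Lemma~\ref{lem:lower}, every \(V(P)\) in~\eqref{eq:closure} contains \(F\), so we may assume that \(F\ne[0,N]\). If \(|F|\le d+\kappa\), take \(i=\min\{\mu(F),\kappa\}\) in~\eqref{eq:witness}. Lemma~\ref{lem:upper} applies, and we get \(V(P)=F\) with \(\deg P\le|F|-i\le d\).

Now let \(|F|>d+\kappa\), and let \(P\) be any polynomial in~\eqref{eq:closure}. A grid line parallel to a longest side meets all but \(\kappa\) layers, so \(P\) has at least \(|F|-\kappa>d\) zeros on it. Thus \(P\) vanishes on each such line, and hence on \(G\).
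\end{proof}

\end{document}
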